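\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ud}{\,d}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Dirichlet boundary conditions and general weights]{Complex interpolation with Dirichlet boundary conditions and general weights on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for vector-valued Bessel potential spaces on the half line with Dirichlet boundary conditions to be stable under complex interpolation. The two endpoint spaces may have any real orders, and different exponents, Muckenhoupt weights and UMD target spaces. A boundary condition that is present at only one endpoint produces a closed interval of exceptional parameters, which we compute from the weights. We describe the interpolation space for the exceptional parameters as well. For first order Sobolev spaces we need neither the Muckenhoupt condition nor the UMD property.
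\end{abstract}

\maketitle

\section{Introduction}

Let $H^{s,p}_0(\R_+,w;X)$ be the closure of the test functions in the weighted $X$-valued Bessel potential space on the half line. In this paper we determine exactly when
\begin{equation}\label{eq:main}
[H^{s_0,p_0}_0(\R_+,w_0;X_0),H^{s_1,p_1}_0(\R_+,w_1;X_1)]_\theta=H^{s,p}_0(\R_+,w;X),
\end{equation}
and we identify the left-hand side when this fails. Here $s_i\in\R$, $p_i\in(1,\infty)$ and $w_i\in A_{p_i}$ are arbitrary, $(X_0,X_1)$ is a couple of UMD spaces with nonzero intersection, and $s,p,w,X$ are the intermediate parameters \eqref{eq:par}. For $j,k\in\N_0$ put $I_j=(2^{-j-1},2^{-j})$ and
\begin{equation}\label{eq:L}
v_{i,k,j}=\big(2^{j(k-s_i)}w_i(I_j)^{-1/p_i}\big)^{p_i'},\qquad
L_k(\tau)=\sum_{j\geq0}\min\{v_{0,k,j},\tau v_{1,k,j}\}.
\end{equation}
The trace $f\mapsto f^{(k)}(0)$ is bounded on $H^{s_i,p_i}(\R_+,w_i;X_i)$ if and only if $\sum_jv_{i,k,j}<\infty$. Let $m_i$ be the number of bounded traces on this space, let $m$ be their number on $H^{s,p}(\R_+,w;X)$, and label the endpoints so that $m_0\le m_1$. Theorem \ref{thm:main} states that \eqref{eq:main} holds \emph{if and only if}
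\begin{equation}\label{eq:crit}
m\le m_1\qquad\text{and}\qquad \theta p'/p_1'\notin[\alpha(L_k),\beta(L_k)]\quad\text{for all }m_0\le k<m_1,
\end{equation}
where $\alpha$ and $\beta$ are the lower and upper Matuszewska indices at infinity.

The unweighted scalar theory goes back to Lions and Magenes \cite{LM}, Grisvard \cite{Gr} and Seeley \cite{Se}, and includes the critical orders. Our starting point is the theorem of Lindemulder, Meyries and Veraar \cite[Theorem 6.7]{LMV}. It gives \eqref{eq:main} for one exponent $p$, one UMD space and one power weight $|x|^\gamma\in A_p$, provided that $s_0,s_1>-1+\frac{1+\gamma}p$ and $s_0,s_1,s\notin\N_0+\frac{1+\gamma}p$. Later work concerns unweighted vector-valued spaces in higher dimensions \cite{Am}, rough domains \cite{BE}, and power weights outside $A_p$ \cite{LV,Ro}. Interpolation in $p$ and $\gamma$ is listed as an open problem in \cite{Ro}.

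For power weights, \eqref{eq:crit} only excludes isolated values of $\theta$ (Corollary \ref{cor:power}). General weights behave differently. Already for a single $A_2$ weight the identity can fail for a whole interval of orders $s$. With two weights, the left-hand side of \eqref{eq:main} can be strictly \emph{larger} than the right-hand side (Example \ref{ex:osc}).

The form of \eqref{eq:crit} is modelled on the theory of real interpolation of subspaces. For the kernel of one functional, Ivanov and Kalton \cite{IK}, following Wallst\'en \cite{Wa} and L\"ofstr\"om \cite{Lo}, showed that the real interpolation space is closed exactly outside an interval given by the indices of a $K$-functional. See \cite{ACK,AS,KMP} for related results, and \cite{Pa,Py} for real interpolation of Sobolev spaces with general weights. These results also cover the complex method for Hilbert couples, but not in general. We use instead an explicit decomposition of $H^{s,p}(\R_+,w;X)$ that isolates the boundary behaviour in weighted sequence spaces. It replaces the multiplier property of $\one_{\R_+}$ on which \cite{LMV,Se} rest.

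The decomposition works in every Banach space, and so does the resulting description of the boundary conditions (Theorem \ref{thm:general}). The UMD property enters only in the identity without boundary conditions, where it cannot be omitted; compare \cite[Theorem 6.1]{SS}.

For first order Sobolev spaces the Muckenhoupt condition can be removed too. Suppose only that $w$ and $w^{1-p'}$ are integrable on bounded intervals. A special case of Theorem \ref{thm:first} states that, for every Banach space $X$ and every $\theta\in(0,1)$,
\begin{multline*}
[L^p(\R_+,w;X),W^{1,p}_0(\R_+,w;X)]_\theta\\
=[L^p(\R_+,w;X),W^{1,p}(\R_+,w;X)]_\theta\cap L^p(\R_+,w\rho^{-\theta p};X),
\end{multline*}
where $\rho(x)=(\int_0^xw)^{1/p}(\int_0^xw^{1-p'})^{1/p'}$. For $A_p$ weights $\rho(x)\eqsim x$, which gives the familiar Hardy condition. We do not treat higher order Sobolev spaces with weights of this generality, nor domains in higher dimensions.

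\subsubsection*{Overview}
\begin{itemize}
\item Section \ref{sec:prel} collects facts on weights, function spaces and indices.
\item Section \ref{sec:seq} solves the interpolation problem for sequences with sum zero.
\item Section \ref{sec:dec} contains the decomposition of the Bessel potential spaces.
\item Section \ref{sec:without} treats interpolation without boundary conditions.
\item Section \ref{sec:with} contains the main theorems and the examples.
\end{itemize}

\subsubsection*{Notation}
We write $\R_+=(0,\infty)$ and $w(I)=\int_Iw$, and $\cM$ is the Hardy--Littlewood maximal operator. Banach spaces are complex, and identities between them hold with equivalent norms. The constants in $\lesssim$ and $\eqsim$ may depend on the fixed parameters and weights.

\section{Preliminaries}\label{sec:prel}

\subsection{Weights}

Throughout, $\theta\in(0,1)$, $p_0,p_1\in(1,\infty)$, $s_0,s_1\in\R$, and $(X_0,X_1)$ is an interpolation couple with $X_0\cap X_1\ne\{0\}$. Given weights $w_0,w_1$, we set
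\begin{equation}\label{eq:par}
\begin{gathered}
s=(1-\theta)s_0+\theta s_1,\qquad \frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad \eta=\frac{\theta p'}{p_1'},\\
w^{1/p}=w_0^{(1-\theta)/p_0}w_1^{\theta/p_1},\qquad X=[X_0,X_1]_\theta .
\end{gathered}
\end{equation}
Then $\eta\in(0,1)$ and $1-\eta=(1-\theta)p'/p_0'$. On any $\sigma$-finite measure space,
\begin{equation}\label{eq:SW}
[L^{p_0}(w_0;X_0),L^{p_1}(w_1;X_1)]_\theta=L^p(w;X),
\end{equation}
see \cite[Section 14.3]{HNVW}.

By $A_p$ we denote the Muckenhoupt class on $\R$; see \cite[Chapter 7]{Gra}. A weight $w\in A_p$ is doubling, and $\cM$ is bounded on $L^p(w)$ and on $L^{p'}(w^{1-p'})$. Jensen's inequality and the $A_p$ condition give $w(I)/|I|\eqsim\exp(|I|^{-1}\int_I\log w)$ for all intervals $I$. If $w_i\in A_{p_i}$ in \eqref{eq:par}, then $w\in A_p$ by H\"older's inequality, and therefore
\begin{equation}\label{eq:wI}
w(I)^{1/p}\eqsim w_0(I)^{(1-\theta)/p_0}w_1(I)^{\theta/p_1}.
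\end{equation}

\subsection{Weighted function spaces}

Let $w\in A_p$ and $\cJ_s=(1-\partial^2)^{s/2}$. The space $H^{s,p}(\R,w;X)$ consists of the $X$-valued tempered distributions $f$ with $\cJ_sf\in L^p(\R,w;X)$. Its space of restrictions to $\R_+$, with the quotient norm, is $H^{s,p}(\R_+,w;X)$, and $H^{s,p}_0(\R_+,w;X)$ is the closure of $C^\infty_c(\R_+;X)$ in it. We use the following facts from \cite[Lemmas 3.3, 3.4, 3.6 and Propositions 2.3, 3.2]{LMV}. The first three hold in every Banach space.
\begin{enumerate}[(F1)]
\item $C_c^\infty(\R;X)$ is dense in $H^{s,p}(\R,w;X)$.
\item $W^{M,p}(\R,w;X)\hookrightarrow H^{s,p}(\R,w;X)$ if $M\in\N_0$ is even and $M\ge s$.
\item If $\phi\in C_c^\infty(\R)$, $\int\phi=1$ and $f\in H^{s,p}(\R,w;X)$, then $n\phi(n\cdot)*f$ lies in $H^{t,p}(\R,w;X)$ for all $t$, and tends to $f$ in $H^{s,p}(\R,w;X)$.
\item If $X$ is UMD, then a Fourier multiplier with symbol $\mu$ has norm at most $C\max_{l\le3}\sup_{\xi\neq0}|\xi^l\mu^{(l)}(\xi)|$ on $L^p(\R,w;X)$. Moreover, $H^{k,p}(\R,w;X)=W^{k,p}(\R,w;X)$ for $k\in\N_0$.
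\end{enumerate}

\subsection{Indices and balanced sequences}\label{ss:bal}

A positive function $h$ is \emph{almost increasing} if $h(t)\lesssim h(t')$ for $t\le t'$, and \emph{almost decreasing} if $1/h$ is almost increasing. The Matuszewska indices of $h$ on $[1,\infty)$ are
\begin{align*}
\alpha(h)&=\sup\{a:t^{-a}h(t)\text{ is almost increasing}\},\\
\beta(h)&=\inf\{a:t^{-a}h(t)\text{ is almost decreasing}\}.
\end{align*}
A positive sequence $y$ \emph{grows geometrically} if there are $c>0$ and $\lambda>1$ with $y_{n+l}\ge c\lambda^ly_n$ for all $n,l\geq0$. It \emph{decays geometrically} if $1/y$ grows geometrically.

We call $(\Phi,\Psi)$ an \emph{admissible pair} if both functions are positive, continuous, nondecreasing and unbounded on $[1,\infty)$. Put $h_a=\Phi^{1-a}\Psi^{-a}$ and
\begin{align*}
\alpha(\Phi,\Psi)&=\sup\{a\in[0,1]:h_a\text{ is almost increasing}\},\\
\beta(\Phi,\Psi)&=\inf\{a\in[0,1]:h_a\text{ is almost decreasing}\}.
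\end{align*}
Since $\Phi\Psi$ is unbounded, $\alpha(\Phi,\Psi)\le\beta(\Phi,\Psi)$.

We use the standard discretization of quasi-concave functions; see \cite{BK}. Choose a \emph{balanced sequence} $1=t_0<t_1<\cdots$, that is, one for which $\Phi_n=\Phi(t_n)$ and $\Psi_n=\Psi(t_n)$ satisfy
\[
\min\{\Phi_n/\Phi_{n-1},\Psi_n/\Psi_{n-1}\}=4,\qquad n\ge1 .
\]
Put $\Psi_{-1}=\Psi_0/4$. We call $n$ \emph{flat} if $n\ge1$ and $\Phi_n=4\Phi_{n-1}$, and \emph{steep} otherwise. Thus $\Psi_n=4\Psi_{n-1}$ for steep $n$. The sequences
\[
\kappa_n=\Phi_n^{1-\theta}\Psi_n^{-\theta},\qquad U_n=\Phi_n^{1-\theta}\Psi_{n-1}^{-\theta}
\]
satisfy, with $\kappa_{-1}=0$,
\begin{equation}\label{eq:U}
U_n\ge\max\{\kappa_{n-1},\kappa_n\},\qquad
U_n=\begin{cases}4^{1-\theta}\kappa_{n-1},&n\text{ flat},\\ 4^\theta\kappa_n,&n\text{ steep}.\end{cases}
\end{equation}

\begin{lemma}\label{lem:index}
The sequence $\kappa$ grows geometrically if and only if $\theta<\alpha(\Phi,\Psi)$. It decays geometrically if and only if $\theta>\beta(\Phi,\Psi)$.
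\end{lemma}

\begin{proof}
Interchanging $\Phi$ and $\Psi$ replaces $h_a$ by $1/h_{1-a}$, so it is enough to prove the first assertion. If $h_a$ is almost increasing for some $a>\theta$, then $h_\theta=h_a(\Phi\Psi)^{a-\theta}$ grows geometrically along $(t_n)$.

Conversely, let $\kappa_{n+l}\ge c\lambda^l\kappa_n$ with $\lambda>1$. For flat $n$ we have $c\le\kappa_n/\kappa_{n-1}=4^{1-\theta}(\Psi_n/\Psi_{n-1})^{-\theta}$. Hence there is $D\geq4$ with $\Psi_n\le D\Psi_{n-1}$ for all $n$. Choose $a\in(\theta,1)$ with $\lambda^{1-a}\ge D^{a-\theta}$. Since $h_a^{1-\theta}=h_\theta^{1-a}\Psi^{\theta-a}$, the sequence $(h_a(t_n))$ is almost increasing. Also $h_a(t)\le Dh_a(t')$ whenever $t_{n-1}\le t\le t'\le t_n$. So $h_a$ is almost increasing.
\end{proof}

\section{Weighted sequence spaces}\label{sec:seq}

For a positive sequence $u=(u_j)_{j\ge0}$ let $\ell^p_u(X)$ be the space with norm $\|(c_j/u_j)\|_{\ell^p(X)}$. Let $\Sigma c=\sum_jc_j$, and let $\mathring\ell^p_u(X)$ be the closure of the finitely supported sequences with $\Sigma c=0$. Put $v=u^{p'}$ and $v(F)=\sum_{j\in F}v_j$.

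If $v\in\ell^1$, then $\Sigma$ is bounded by H\"older's inequality, and $\mathring\ell^p_u(X)=\ker\Sigma$. If $v\notin\ell^1$, then $\Sigma$ is unbounded and $\mathring\ell^p_u(X)=\ell^p_u(X)$. Indeed, for finite $F$ the sequence $v\one_F/v(F)$ has sum $1$ and norm $v(F)^{-1/p'}$, which is then arbitrarily small.

\subsection{A transference lemma}

\begin{lemma}\label{lem:transfer}
Let $(A_0,A_1)$ and $(B_0,B_1)$ be interpolation couples with closed subspaces $\mathring A_i\subseteq A_i$ and $\mathring B_i\subseteq B_i$. Let $\cC:A_0+A_1\to B_0+B_1$ and $\cE:B_0+B_1\to A_0+A_1$ be linear, and bounded from $A_i$ to $B_i$ and from $B_i$ to $A_i$, respectively. Assume that for $i=0,1$
\begin{equation}\label{eq:transfer}
\cC\mathring A_i\subseteq\mathring B_i,\quad \cE\mathring B_i\subseteq\mathring A_i,\quad (I-\cE\cC)A_i\subseteq\mathring A_i,\quad (I-\cC\cE)B_i\subseteq\mathring B_i .
\end{equation}
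Then
\[
[\mathring A_0,\mathring A_1]_\theta=\{f\in[A_0,A_1]_\theta:\cC f\in[\mathring B_0,\mathring B_1]_\theta\}.
\]
This space is closed in $[A_0,A_1]_\theta$ if and only if $[\mathring B_0,\mathring B_1]_\theta$ is closed in $[B_0,B_1]_\theta$.
\end{lemma}

\begin{proof}
Interpolate the mapping properties \eqref{eq:transfer} and write $f=(I-\cE\cC)f+\cE\cC f$. This gives the formula. By symmetry, $[\mathring B_0,\mathring B_1]_\theta$ is the preimage of $[\mathring A_0,\mathring A_1]_\theta$ under $\cE:[B_0,B_1]_\theta\to[A_0,A_1]_\theta$. The last assertion follows by continuity of $\cC$ and $\cE$.
\end{proof}

Condition \eqref{eq:transfer} holds in particular if $\mathring A_0=A_0$, $\mathring B_0=B_0$, and $\mathring A_1$, $\mathring B_1$ are the kernels of operators $T_A$, $T_B$ with $T_B\cC=T_A$ on $A_1$ and $T_A\cE=T_B$ on $B_1$.

\subsection{Weights given by an admissible pair}

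Let $(\Phi,\Psi)$ be admissible. With the notation of Section \ref{ss:bal}, put
\begin{equation}\label{eq:B}
B_0=\ell^{p_0}_{(\Phi_n)}(X_0),\qquad B_1=\ell^{p_1}_{(1/\Psi_{n-1})}(X_1),\qquad \mathring B_1=\{b\in B_1:\Sigma b=0\}.
\end{equation}
By \eqref{eq:SW}, $[B_0,B_1]_\theta=\ell^p_U(X)$.

\begin{proposition}\label{prop:model}
The space $[B_0,\mathring B_1]_\theta$ consists of all $b$ whose sequence of partial sums $S_n=b_0+\dots+b_n$ lies in $\ell^p_\kappa(X)$. Moreover:
\begin{enumerate}[$(1)$]
\item if $\theta<\alpha(\Phi,\Psi)$, it equals $\ell^p_U(X)$;
\item if $\theta>\beta(\Phi,\Psi)$, then $U\in\ell^{p'}$ and it equals the kernel of $\Sigma$ in $\ell^p_U(X)$;
\item otherwise it is not closed in $\ell^p_U(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $b\in B_0$ and for $b\in\mathring B_1$, respectively,
\[
\frac{\|S_n\|}{\Phi_n}\le\sum_{l\le n}4^{l-n}\frac{\|b_l\|}{\Phi_l},\qquad
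\Psi_n\|S_n\|\le\sum_{l>n}4^{n-l+1}\Psi_{l-1}\|b_l\| .
\]
By Young's inequality, $b\mapsto S$ maps $B_0$ into $B_0$ and $\mathring B_1$ into $\ell^{p_1}_{(1/\Psi_n)}(X_1)$. Both maps are isomorphisms, with inverse $b_n=S_n-S_{n-1}$. The first assertion now follows from \eqref{eq:SW}.

We use Lemma \ref{lem:index} and \eqref{eq:U} for the rest. In case (1), $U_l\lesssim\lambda^{l-n}\kappa_n$ for $l\le n$ and some $\lambda>1$. So $S\in\ell^p_\kappa(X)$ for every $b\in\ell^p_U(X)$. In case (2), $U_l\lesssim\lambda^{n-l}\kappa_n$ for $l>n$. So $U\in\ell^{p'}$, and $\Sigma b=0$ implies that $S_n=-\sum_{l>n}b_l$ defines an element of $\ell^p_\kappa(X)$. Conversely, $S\in\ell^p_\kappa(X)$ forces $S_n\to0$ in this case.

Finally, suppose that the space is closed. By the open mapping theorem, $\|S\|_{\ell^p_\kappa(X)}\lesssim\|b\|_{\ell^p_U(X)}$ on it. Take $S=\one_{[l,r]}\otimes\xi$ with $0\ne\xi\in X$, and put $y_n=\kappa_n^{-p}$. Then
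\[
\sum_{n=l}^ry_n\lesssim U_l^{-p}+U_{r+1}^{-p}\le y_l+y_r,\qquad 0\le l\le r .
\]
If $\liminf y_r<\infty$, this shows first that $y\in\ell^1$, and then that $\sum_{n\ge l}y_n\lesssim y_l$. The tails of $\sum y_n$ therefore decrease by a fixed factor at each step, and $y$ decays geometrically. If $y_r\to\infty$, then $l=0$ gives $\sum_{n\le r}y_n\lesssim y_r$, and $y$ grows geometrically for the same reason. Hence we are in case (1) or (2).
\end{proof}

\subsection{General weights}

Let $u_0,u_1$ be arbitrary positive sequences and put
\[
u=u_0^{1-\theta}u_1^\theta,\qquad v_i=u_i^{p_i'},\qquad v=u^{p'}=v_0^{1-\eta}v_1^\eta,\qquad r_j=v_{0,j}/v_{1,j}.
\]

\begin{theorem}\label{thm:seq}
Let $Z=[\mathring\ell^{p_0}_{u_0}(X_0),\mathring\ell^{p_1}_{u_1}(X_1)]_\theta$.
\begin{enumerate}[$(1)$]
\item If $v_0,v_1\in\ell^1$, then $v\in\ell^1$ and $Z=\mathring\ell^p_u(X)$.
\item If $v_0,v_1\notin\ell^1$, then $Z=\ell^p_u(X)$.
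\item Let $v_0\notin\ell^1$ and $v_1\in\ell^1$, and put $L(\tau)=\sum_j\min\{v_{0,j},\tau v_{1,j}\}$. Then $Z$ consists of all $c\in\ell^p_u(X)$ with
\begin{equation}\label{eq:cond}
\int_1^\infty\Big\|\sum_{j:\,r_j\le\tau}c_j\Big\|_X^p\big(\tau^{-\eta}L(\tau)\big)^{1-p}\frac{d\tau}\tau<\infty .
\end{equation}
It is closed in $\ell^p_u(X)$ if and only if $\eta\notin[\alpha(L),\beta(L)]$. In that case $Z=\mathring\ell^p_u(X)$, and $v\in\ell^1$ precisely when $\eta>\beta(L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $A_i=\ell^{p_i}_{u_i}(X_i)$, so that $[A_0,A_1]_\theta=\ell^p_u(X)$. Part (2) is immediate. In (1), $v\in\ell^1$ by H\"older's inequality, and $c\mapsto c-\one_{\{0\}}\otimes\Sigma c$ is a common projection onto the three kernels.

In (3), $L$ is finite and concave, and $L(\tau)\to\infty$ and $L(\tau)/\tau\to0$ as $\tau\to\infty$. So
\[
\Phi=L^{1/p_0'},\qquad\Psi=(\tau/L)^{1/p_1'}
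\]
is an admissible pair. Here $h_a$ is a positive power of $\tau^{-\eta(a)}L$, where
\[
\eta(a)=\frac{a/p_1'}{(1-a)/p_0'+a/p_1'}
\]
is an increasing bijection of $[0,1]$ with $\eta(\theta)=\eta$. Thus $\theta<\alpha(\Phi,\Psi)$ is equivalent to $\eta<\alpha(L)$, and likewise for $\beta$. Let $(\tau_n)$ be a balanced sequence and $\lambda_n=L(\tau_n)$. Then $\lambda_n\ge4\lambda_{n-1}$ and $\tau_n/\lambda_n\ge4\tau_{n-1}/\lambda_{n-1}$.

\emph{Step 1. Reduction to Proposition \ref{prop:model}.}
Let $J_0=\{j:r_j\le1\}$ and $J_n=\{j:\tau_{n-1}<r_j\le\tau_n\}$ for $n\geq1$. We have
\begin{equation}\label{eq:Lsplit}
L(\tau)=\sum_{r_j\le\tau}v_{0,j}+\tau\sum_{r_j>\tau}v_{1,j}.
\end{equation}
Hence $v_0(J_n)^{1/p_0'}\le\Phi_n$ and $v_1(J_n)^{1/p_1'}\lesssim1/\Psi_{n-1}$, where for $n=0$ we use $v_1\in\ell^1$. By H\"older's inequality, $\cC c=(\sum_{j\in J_n}c_j)_n$ is bounded from $A_i$ to the space $B_i$ of \eqref{eq:B}.

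To construct $\cE$, let $\tilde e_n=\min\{v_0,\tau_nv_1\}\one_{J_n\cup J_{n+1}}$. By \eqref{eq:Lsplit}, the terms of $L(\tau_n)$ omitted here add up to at most $\lambda_{n-1}+\tau_n\lambda_{n+1}/\tau_{n+1}\le\lambda_n/2$, the first summand being absent for $n=0$. So $\Sigma\tilde e_n\ge\lambda_n/2$. Since $\tilde e_n^{\,p_0-1}\le u_0^{p_0}$ and $\tilde e_n^{\,p_1-1}\le\tau_n^{p_1-1}u_1^{p_1}$, the scalar sequence $e_n=\tilde e_n/\Sigma\tilde e_n$ satisfies
\[
\Sigma e_n=1,\qquad\|e_n\|_{\ell^{p_0}_{u_0}}\le2/\Phi_n,\qquad\|e_n\|_{\ell^{p_1}_{u_1}}\le2\Psi_n .
\]
Put $g_n=e_{n-1}$ for flat $n$ and $g_n=e_n$ for steep $n$. In both cases
\[
\|g_n\|_{\ell^{p_0}_{u_0}}\le8/\Phi_n,\qquad\|g_n\|_{\ell^{p_1}_{u_1}}\le8\Psi_{n-1}.
\]
Each $j$ lies in the support of at most three of the $g_n$. So $\cE b=\sum_ng_n\otimes b_n$ is bounded from $B_i$ to $A_i$. Moreover, $\Sigma\cC=\Sigma$ on $A_1$ and $\Sigma\cE=\Sigma$ on $B_1$.

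Write $S_\tau=\sum_{r_j\le\tau}c_j$. For $c\in\ell^p_u(X)$ this series converges absolutely in $X$, because $v_j=v_{1,j}r_j^{1-\eta}$. Lemma \ref{lem:transfer} and Proposition \ref{prop:model} give
\begin{equation}\label{eq:Zdisc}
Z=\{c\in\ell^p_u(X):(S_{\tau_n})_n\in\ell^p_\kappa(X)\},
\end{equation}
as well as the criterion for closedness. They also show that $Z=\ell^p_u(X)$ if $\eta<\alpha(L)$, and that $Z=\ker\Sigma\cC$ if $\eta>\beta(L)$. The identity
\[
\int_0^\infty\tau^{-\eta}L(\tau)\frac{d\tau}\tau=\frac1{\eta(1-\eta)}\sum_jv_j,
\]
in which the integral over $(0,1)$ is finite, shows that $v\notin\ell^1$ in the first case and $v\in\ell^1$ in the second. So $Z=\mathring\ell^p_u(X)$ in both.

\emph{Step 2. Proof of \eqref{eq:cond}.}
Let $d\mu=(\tau^{-\eta}L)^{1-p}d\tau/\tau$ and $T_n=(\tau_{n-1},\tau_n)$, $n\ge1$. Note that $\kappa_n^{-p}=(\tau_n^{-\eta}\lambda_n)^{1-p}$. Put $(n^*,n^{**})=(n,n-1)$ for flat $n$ and $(n^*,n^{**})=(n-1,n)$ for steep $n$. On $T_n$ we have, in these two cases respectively,
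\[
d\mu\eqsim\lambda_n^{1-p}\tau^{\eta(p-1)}\frac{d\tau}\tau,\qquad
d\mu\eqsim\Big(\frac{\lambda_{n-1}}{\tau_{n-1}}\Big)^{1-p}\tau^{-(1-\eta)(p-1)}\frac{d\tau}\tau .
\]
Since $\tau_n\ge16\tau_{n-1}$, it follows that $\mu(T_n)\eqsim\kappa_{n^*}^{-p}$.

Let $c\in\ell^p_u(X)$ and $\tau\in T_n$. We apply H\"older's inequality and \eqref{eq:Lsplit}, using $v_jr_j^\eta=v_{0,j}$ for flat $n$ and $v_jr_j^{\eta-1}=v_{1,j}$ for steep $n$. This bounds $\|S_\tau-S_{\tau_{n^*}}\|^p$ by
\[
\lambda_n^{p-1}\sum_{\tau<r_j\le\tau_n}\Big\|\frac{c_j}{u_j}\Big\|^pr_j^{-\eta(p-1)}
\quad\text{or}\quad
\Big(\frac{\lambda_{n-1}}{\tau_{n-1}}\Big)^{p-1}\sum_{\tau_{n-1}<r_j\le\tau}\Big\|\frac{c_j}{u_j}\Big\|^pr_j^{(1-\eta)(p-1)},
\]
respectively. Integration gives, in both cases,
\[
\int_{T_n}\|S_\tau-S_{\tau_{n^*}}\|^p\ud\mu\lesssim\sum_{j\in J_n}\|c_j/u_j\|^p .
\]
So \eqref{eq:cond} is equivalent to $\sum_{n\geq1}\|S_{\tau_{n^*}}\|^p\kappa_{n^*}^{-p}<\infty$. The condition in \eqref{eq:Zdisc} clearly implies this. Conversely, \eqref{eq:U} gives $\kappa_{n^{**}}\eqsim U_n\ge\kappa_{n^*}$, and hence
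\[
\frac{\|S_{\tau_{n^{**}}}\|}{\kappa_{n^{**}}}\lesssim\frac{\|S_{\tau_{n^*}}\|}{\kappa_{n^*}}+\frac{\|(\cC c)_n\|}{U_n}.
\]
Since $\cC c\in\ell^p_U(X)$, the two conditions are equivalent.
\end{proof}

\section{A decomposition of the Bessel potential spaces}\label{sec:dec}

In this section $X\ne\{0\}$ is any Banach space, $p\in(1,\infty)$, $w\in A_p$, and $M$ is an even integer with $M\ge|s|+2$. We put
\begin{equation}\label{eq:u}
u_{k,j}=2^{j(k-s)}w(I_j)^{-1/p},\qquad j,k\in\N_0 .
\end{equation}
These numbers increase with $k$, and $u_{k,j}\not\to0$ as $j\to\infty$ if $k\ge s$. So there is an integer $m=m(s,p,w)\in[0,M)$ such that $u_k=(u_{k,j})_j$ lies in $\ell^{p'}$ exactly for $k<m$.

For $0\le k<M$ choose $\zeta_k\in C_c^\infty((1,\frac32))$ with $\int\zeta_k(x)\frac{x^l}{l!}\ud x=\delta_{kl}$ for $0\le l<M$. For an $X$-valued distribution $f$ on $\R_+$ put $a_{k,-1}(f)=0$ and
\begin{equation}\label{eq:coeff}
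a_{k,j}(f)=2^{j(k+1)}\langle f,\zeta_k(2^j\cdot)\rangle,\qquad c_{k,j}(f)=a_{k,j}(f)-a_{k,j-1}(f),\qquad j\ge0 .
\end{equation}
If $f$ is smooth up to the origin, then $a_{k,j}(f)\to f^{(k)}(0)$ by Taylor's formula. For $j\ge1$ we have $c_{k,j}(f)=2^{j(k+1)}\langle f,\psi_k(2^j\cdot)\rangle$, where $\psi_k=\zeta_k-2^{-k-1}\zeta_k(\cdot/2)$. All moments of $\psi_k$ of order less than $M$ vanish.

Next choose $\phi_k\in C_c^\infty(\R)$ equal to $x^k/k!$ on $[-1,\frac32]$ and to $0$ on $[2,\infty)$. By modifying $\phi_k$ on $(-3,-2)$, we arrange that its moments of order less than $M$ vanish too. With $\phi_{k,j}=2^{-jk}\phi_k(2^j\cdot)$, define
\[
\cC f=(c_{k,j}(f))_{k<M,\,j\ge0},\qquad \cE c=\sum_{k<M}\sum_{j\ge0}\phi_{k,j}|_{\R_+}\otimes c_{k,j}.
\]
The series is locally finite on $\R_+$. Thus $\cC$ is defined on all distributions and $\cE$ on all sequences, independently of $s,p,w$. We have $a_{l,i}(\phi_{k,j})=\delta_{kl}$ for $i\ge j$ and $a_{l,i}(\phi_{k,j})=0$ for $i<j$. Hence $\cC\cE=I$.

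\begin{lemma}\label{lem:kernel}
Let $\psi\in C^\infty_c(\R)$ have vanishing moments of all orders less than $M$, and let $|\sigma|\le M-2$. Then
\[
|\cJ_\sigma[\psi(2^j\cdot)](x)|\lesssim2^{j\sigma}(1+2^j|x|)^{-2},\qquad j\ge0,\ x\in\R .
\]
\end{lemma}

\begin{proof}
The left-hand side is $2^{j\sigma}|g_j(2^jx)|$, where $\widehat g_j(\xi)=(4^{-j}+\xi^2)^{\sigma/2}\widehat\psi(\xi)$. For $0<|\xi|\le1$ and $l\le2$, the $l$-th derivatives of the two factors are $O(|\xi|^{-|\sigma|-l})$ and $O(|\xi|^{M-l})$, uniformly in $j$. For $|\xi|\ge1$ the product and its derivatives decay rapidly, again uniformly. So $\widehat g_j$ and $\widehat g_j''$ are bounded in $L^1$.
\end{proof}

The estimates in the next proof are the usual maximal function estimates for atomic decompositions, as in \cite{FJ}. No geometry of $X$ is needed, because there are only $M$ atoms at each scale.

\begin{proposition}\label{prop:dec}
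Write $H=H^{s,p}(\R_+,w;X)$ and $\mathring H=H_0^{s,p}(\R_+,w;X)$, and let $B=\prod_{k<M}\ell^p_{u_k}(X)$ and $\mathring B=\prod_{k<M}\mathring\ell^p_{u_k}(X)$. Then $\cC:H\to B$ and $\cE:B\to H$ are bounded, and
\[
\cC\mathring H\subseteq\mathring B,\qquad\cE\mathring B\subseteq\mathring H,\qquad(I-\cE\cC)H\subseteq\mathring H .
\]
\end{proposition}

\begin{proof}
For $G\ge0$ we have the standard estimate
\begin{equation}\label{eq:max}
2^j\int_\R(1+2^j|x|)^{-2}G(x)\ud x\lesssim\inf_{I_j}\cM G .
\end{equation}
Let $f\in H$ be the restriction of $\cJ_{-s}g$, where $g\in L^p(\R,w;X)$. Lemma \ref{lem:kernel} and \eqref{eq:max} give $\|c_{k,j}(f)\|\lesssim2^{j(k-s)}\inf_{I_j}\cM\|g\|$. For $j=0$ we use instead of the lemma that $\cJ_{-s}\zeta_k$ is a Schwartz function. As the $I_j$ are disjoint,
\[
\sum_j\|c_{k,j}(f)/u_{k,j}\|^p\lesssim\int(\cM\|g\|)^pw\ud x\lesssim\|g\|^p_{L^p(w;X)} .
\]
So $\cC$ is bounded.

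Next let $(c_j)$ be finitely supported and $0\le G\in L^{p'}(w^{1-p'})$. By Lemma \ref{lem:kernel}, \eqref{eq:max} and H\"older's inequality,
\[
\int_\R\Big\|\cJ_s\sum_j\phi_{k,j}c_j\Big\|G\ud x\lesssim\int_\R\sum_j2^{j(s-k)}\|c_j\|\one_{I_j}\cM G\ud x\lesssim\|c\|_{\ell^p_{u_k}(X)}\|G\|_{L^{p'}(w^{1-p'})}.
\]
So $\cE$ is bounded, and the series defining it converges in $H$.

If $f\in C_c^\infty(\R_+;X)$, then $a_{k,j}(f)=0$ for large $j$, so $(c_{k,j}(f))_j$ is finitely supported with sum zero. Conversely, if each $(c_{k,j})_j$ is finitely supported with sum zero, then $\cE c$ vanishes near the origin and is a test function. This proves the first two inclusions.

For the third, first let $g\in C_c^\infty(\R;X)$ vanish at the origin together with its derivatives of order less than $M$. Let $\omega\in C_c^\infty(\R)$ equal $1$ near $0$. The derivatives of $\omega(2^j\cdot)g$ up to order $M$ are bounded uniformly in $j$, and their supports shrink to a point. So $\omega(2^j\cdot)g\to0$ in $W^{M,p}(\R,w;X)$, and $g|_{\R_+}\in\mathring H$ by (F2). Now let $f\in C_c^\infty(\R;X)$. The functions
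\[
f-\sum_{k<M}\sum_{j\le J}\phi_{k,j}c_{k,j}(f)-\sum_{k<M}\phi_{k,0}\big(f^{(k)}(0)-a_{k,J}(f)\big)
\]
are of the type just considered. Their restrictions converge to $(I-\cE\cC)f$ in $H$ as $J\to\infty$. An application of (F1) completes the proof.
\end{proof}

\begin{corollary}\label{cor:trace}
The map $f\mapsto f^{(k)}(0)$ extends from $C_c^\infty([0,\infty);X)$ to a bounded operator $\tr_k$ on $H^{s,p}(\R_+,w;X)$ if and only if $k<m$. In that case $\tr_kf=\sum_jc_{k,j}(f)$. Moreover,
\[
H_0^{s,p}(\R_+,w;X)=\{f\in H^{s,p}(\R_+,w;X):\tr_kf=0\text{ for }0\le k<m\}.
\]
\end{corollary}

\begin{proof}
We may take $M>k$. For smooth $f$ we have $f^{(k)}(0)=\sum_jc_{k,j}(f)$, and for finitely supported $c$ we have $(\cE c)^{(k)}(0)=\sum_jc_{k,j}$. So the trace is bounded if and only if $\Sigma$ is bounded on $\ell^p_{u_k}(X)$. By Proposition \ref{prop:dec}, $f\in\mathring H$ if and only if $\cC f\in\mathring B$, which is the last assertion.
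\end{proof}

\section{Interpolation without boundary conditions}\label{sec:without}

The following result is obtained by standard methods; compare \cite[Proposition 5.6]{LMV}. Since dilations need not be bounded on $L^p(w)$ for general $w\in A_p$, we use an averaged reflection in the spirit of \cite[Chapter VI]{St}.

\begin{proposition}\label{prop:without}
Let $X_0,X_1$ be UMD spaces and $w_i\in A_{p_i}$. For $\Omega=\R$ and $\Omega=\R_+$,
\[
[H^{s_0,p_0}(\Omega,w_0;X_0),H^{s_1,p_1}(\Omega,w_1;X_1)]_\theta=H^{s,p}(\Omega,w;X).
\]
\end{proposition}

\begin{proof}
Let $\Omega=\R$ and $s(z)=(1-z)s_0+zs_1$. By (F4), the imaginary powers $(1-\partial^2)^{it}$ have norm $O((1+|t|)^3)$ on both spaces $L^{p_i}(w_i;X_i)$. Consider the functions that lie in $H^{t,p_i}(\R,w_i;X_i)$ for all $t$ and both $i$. By (F3) they are dense in the intersection of the two Bessel potential spaces and in that of the two Lebesgue spaces. On such functions $\cJ_{\pm s(z)}$ is holomorphic in $z$, by (F4). Stein interpolation \cite{Vo}, applied to $e^{(z-\theta)^2}\cJ_{\pm s(z)}$, shows that $\cJ_s$ is an isomorphism from the interpolation space onto the space \eqref{eq:SW}.

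For $\Omega=\R_+$ it suffices, by the retraction argument of \cite[Lemma 5.4]{LMV}, to find a common extension operator for the two endpoint spaces. Fix an even $M\ge\max|s_i|$ and $\chi\in C_c^\infty((1,2))$ with $\int\chi(\lambda)(-\lambda)^n\ud\lambda=1$ for all integers $|n|\le M$. Define $R_ng=g$ on $\R_+$ and
\[
R_ng(x)=\int_1^2\chi(\lambda)(-\lambda)^ng(-\lambda x)\ud\lambda,\qquad x<0 .
\]
Then $\|R_ng\|\lesssim\cM\|g\|$, so $R_n$ is bounded on $L^{p_i}(w_i;X_i)$. For $g\in C_c^\infty(\R;X_i)$ and $|n|\le M$, the function $R_ng$ is continuous at $0$, and $(R_ng)'=R_{n+1}g'$. Hence
\[
\partial^nR_0g=R_n\partial^ng,\qquad R_0\partial^ng=\partial^nR_{-n}g,\qquad0\le n\le M .
\]
By (F4), the first identity shows that $R_0$ is bounded on $H^{M,p_i}(\R,w_i;X_i)$. The second, applied to the terms of $\cJ_Mg=(1-\partial^2)^{M/2}g$, shows that $R_0$ extends boundedly to $H^{-M,p_i}(\R,w_i;X_i)$. By the case $\Omega=\R$ it is bounded on $H^{s_i,p_i}(\R,w_i;X_i)$, and $R_0f=f$ on $\R_+$ by density.

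Finally, let $f_i\in H^{s_i,p_i}(\R,w_i;X_i)$ with $f_0+f_1=0$ on $\R_+$. Mollification with a kernel supported in $(-\infty,0)$ preserves this relation, so $R_0f_0+R_0f_1=0$ by (F3). Thus $R_0$ induces the required extension operator.
\end{proof}

\section{Interpolation with boundary conditions}\label{sec:with}

\subsection{Muckenhoupt weights}

Let $w_i\in A_{p_i}$ and write
\[
H_i=H^{s_i,p_i}(\R_+,w_i;X_i),\qquad\mathring H_i=H_0^{s_i,p_i}(\R_+,w_i;X_i).
\]
Let $m_i=m(s_i,p_i,w_i)$ and $m=m(s,p,w)$. Interchanging the endpoints and replacing $\theta$ by $1-\theta$ if necessary, we assume that $m_0\le m_1$. Fix an even $M\ge\max|s_i|+2$, and let $c_{k,j}$ be as in \eqref{eq:coeff}. Let $v_{i,k,j}$ and $L_k$ be as in \eqref{eq:L}, and put $r_{k,j}=v_{0,k,j}/v_{1,k,j}$.

Denote the sequences \eqref{eq:u} for the endpoints by $u_{i,k}$. By \eqref{eq:wI}, $u_k\eqsim u_{0,k}^{1-\theta}u_{1,k}^\theta$, and in particular $m\ge m_0$. By Proposition \ref{prop:dec} and \eqref{eq:SW}, $f\mapsto(c_{k,j}(f))_j$ is bounded from $[H_0,H_1]_\theta$ to $\ell^p_{u_k}(X)$. So for $k<m$ the trace $\tr_kf=\sum_jc_{k,j}(f)$ is a bounded $X$-valued operator on $[H_0,H_1]_\theta$. The first theorem makes no assumption on the geometry of $X_0$ and $X_1$.

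\begin{theorem}\label{thm:general}
The space $[\mathring H_0,\mathring H_1]_\theta$ consists of all $f\in[H_0,H_1]_\theta$ such that $\tr_kf=0$ for $0\le k<m_0$ and
\begin{equation}\label{eq:condk}
\int_1^\infty\Big\|\sum_{j:\,r_{k,j}\le\tau}c_{k,j}(f)\Big\|_X^p\big(\tau^{-\eta}L_k(\tau)\big)^{1-p}\frac{d\tau}\tau<\infty
\end{equation}
for $m_0\le k<m_1$. If $\eta<\alpha(L_k)$, then $k\ge m$ and \eqref{eq:condk} holds for all $f$. If $\eta>\beta(L_k)$, then $k<m$ and \eqref{eq:condk} is equivalent to $\tr_kf=0$.

The space $[\mathring H_0,\mathring H_1]_\theta$ is closed in $[H_0,H_1]_\theta$ if and only if $\eta\notin[\alpha(L_k),\beta(L_k)]$ for all $m_0\le k<m_1$. In that case
\begin{equation}\label{eq:closed}
[\mathring H_0,\mathring H_1]_\theta=\{f\in[H_0,H_1]_\theta:\tr_kf=0\text{ for }0\le k<\min\{m,m_1\}\}.
\end{equation}
\end{theorem}

\begin{proof}
Since $\cC\cE=I$, Proposition \ref{prop:dec} allows us to apply Lemma \ref{lem:transfer} with $A_i=H_i$ and $B_i=\prod_{k<M}\ell^{p_i}_{u_{i,k}}(X_i)$. It remains to interpolate the factors $\mathring\ell^{p_i}_{u_{i,k}}(X_i)$ separately. Part (1) of Theorem \ref{thm:seq} applies for $k<m_0$, part (3) for $m_0\le k<m_1$, and part (2) for $k\ge m_1$.
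\end{proof}

\begin{theorem}\label{thm:main}
Let $X_0,X_1$ be UMD spaces and $w_i\in A_{p_i}$. The identity \eqref{eq:main} holds if and only if \eqref{eq:crit} holds. In all cases its left-hand side is the subspace of $H^{s,p}(\R_+,w;X)$ described in Theorem \ref{thm:general}.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:without}, $[H_0,H_1]_\theta=H^{s,p}(\R_+,w;X)$. The right-hand side of \eqref{eq:main} is closed in this space, so the index condition is necessary. When it holds, compare \eqref{eq:closed} with Corollary \ref{cor:trace}. Since $\tr_l(\phi_{k,0}\otimes\xi)=\delta_{kl}\xi$ for $\xi\in X$, the two spaces agree if and only if $\min\{m,m_1\}=m$.
\end{proof}

\subsection{Special cases}

In this subsection all target spaces are UMD. The first corollary contains \cite[Theorem 6.7]{LMV}.

\begin{corollary}\label{cor:power}
Let $w_i=|x|^{\gamma_i}$ with $\gamma_i\in(-1,p_i-1)$. Put $d_i=s_i-\frac{1+\gamma_i}{p_i}$ and $d=(1-\theta)d_0+\theta d_1$. Then \eqref{eq:main} holds if and only if $d\notin\N_0$ or $d_0=d_1$. Otherwise the interpolation space consists of all $f\in H_0^{s,p}(\R_+,w;X)$ with $\sum_j\|a_{d,j}(f)\|_X^p<\infty$.
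\end{corollary}

\begin{proof}
Assume $d_0\le d_1$. Here $v_{i,k,j}=C_i2^{j(k-d_i)p_i'}$. So $m_0\le m\le m_1$, and $m_0\le k<m_1$ means $d_0\le k<d_1$. If $k=d_0$, then $L_k(\tau)\eqsim1+\log\tau$ for $\tau\ge1$, and both indices are $0$. If $d_0<k<d_1$, then $L_k(\tau)\eqsim\tau^{a/(a+b)}$ with $a=(k-d_0)p_0'$ and $b=(d_1-k)p_1'$. The equation $\eta=a/(a+b)$ is equivalent to $d=k$. This proves the first assertion.

In the exceptional case $\tau^{-\eta}L_d(\tau)\eqsim1$, and $(r_{d,j})_j$ is an increasing geometric sequence. For $r_{d,j}\le\tau<r_{d,j+1}$ the sum in \eqref{eq:condk} is $a_{d,j}(f)$. The other conditions in Theorem \ref{thm:general} say that $\tr_kf=0$ for $k<d=m$.
\end{proof}

\begin{corollary}\label{cor:one}
Let $X\neq\{0\}$, $w\in A_p$, $s\in\R$ and $h(t)=w((0,1/t))^{-1/p}$. The identity
\[
[H_0^{s_0,p}(\R_+,w;X),H_0^{s_1,p}(\R_+,w;X)]_\theta=H_0^{s,p}(\R_+,w;X),\qquad\theta=\tfrac{s-s_0}{s_1-s_0},
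\]
holds for all $s_0<s<s_1$ if and only if $s\notin\N_0+[\alpha(h),\beta(h)]$.
\end{corollary}

\begin{proof}
Here $m_0\le m\le m_1$ and $\eta=\theta$. Fix $k$ and put $v_j=u_{k,j}^{p'}$. By doubling, $u_{k,j}\eqsim2^{j(k-s)}h(2^j)$. So $v$ grows geometrically if and only if $s-k<\alpha(h)$, and decays geometrically if and only if $s-k>\beta(h)$. Let $a=p'(s-s_0)$ and $b=p'(s_1-s)$. The value of $\tau^{-\theta}L_k(\tau)$ at $\tau=2^{n(a+b)}$ is
\[
y_n=\sum_{j\ge0}v_j\min\{2^{(j-n)a},2^{(n-j)b}\}.
\]
For $m_0\le k<m_1$, the index condition says that $y$ grows or decays geometrically.

If $v$ grows geometrically, then so does $y$, as one sees by keeping only the terms $j\ge l$ in $y_{n+l}$. If $v_{j+l}\lesssim\lambda^{-l}v_j$ with $\lambda>1$, then, since $v_02^{-na}\le y_n$,
\[
y_{n+l}\lesssim\lambda^{-l}y_n+v_02^{-na}\sum_{j<l}\lambda^{-j}2^{(j-l)a}\lesssim(1+l)\min\{\lambda,2^a\}^{-l}y_n .
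\]
So $y$ decays geometrically. This proves sufficiency.

Conversely, let $s-k\in[\alpha(h),\beta(h)]$, and take $s_0<k+\alpha(h)$ and $s_1>k+\beta(h)$. Then $(2^{ja}v_j)$ grows and $(2^{-jb}v_j)$ decays geometrically. Hence $m_0\le k<m_1$ and $y_n\eqsim v_n$, so the index condition fails.
\end{proof}

\begin{example}\label{ex:osc}
Let $\varpi(x)=|x|^{\frac14\sin\log(1+\log(1/|x|))}$ for $0<|x|\le1$, and $\varpi(x)=1$ for $|x|>1$. The derivative of $\log\varpi$ with respect to $\log|x|$ has modulus at most $\sqrt2/4$. Hence $\varpi^{\pm1}((0,r))\eqsim r\varpi(r)^{\pm1}$ and $\varpi^{\pm1}\in A_2$. This derivative stays arbitrarily close to each of $\pm\sqrt2/4$ on arbitrarily long intervals of $\log|x|$. So for $p=2$ and $w=\varpi$, the exceptional set in Corollary \ref{cor:one} is
\[
\N_0+\big[\tfrac12-\tfrac{\sqrt2}8,\tfrac12+\tfrac{\sqrt2}8\big].
\]

Next take $p_0=p_1=2$, $s_0=s_1=\frac9{16}$, $w_0=\varpi$, $w_1=1/\varpi$ and $\theta=\frac12$, so that $w=1$. For $k=0$, the sequences \eqref{eq:u} at the endpoints are comparable to $2^{-\frac j{16}\pm\frac j8\sin\log(1+j\log2)}$, and both are unbounded. Thus $m_0=m_1=0$ and $m=1$, and
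\[
[H_0^{9/16,2}(\R_+,\varpi),H_0^{9/16,2}(\R_+,1/\varpi)]_{1/2}=H^{9/16,2}(\R_+)\supsetneq H_0^{9/16,2}(\R_+).
\]
In particular, the condition $m\le m_1$ in \eqref{eq:crit} cannot be dropped.
\end{example}

\subsection{First order Sobolev spaces with arbitrary weights}

Now let $w_0,w_1$ be any positive weights on $\R_+$ such that $w_0$, $w_1$ and $w_1^{1-p_1'}$ are integrable on bounded intervals. Let $(X_0,X_1)$ be any couple as in Section \ref{sec:prel}, and put
\[
A_0=L^{p_0}(\R_+,w_0;X_0),\qquad A_1=W^{1,p_1}(\R_+,w_1;X_1).
\]
Functions in $A_1$ are absolutely continuous on $[0,1]$, and $\sup_{[0,1]}\|f\|\lesssim\|f\|_{A_1}$. Let $\mathring A_1=W_0^{1,p_1}(\R_+,w_1;X_1)=\{f\in A_1:f(0)=0\}$. We set
\begin{gather*}
W(x)=\int_0^xw_0,\qquad V(x)=\int_0^xw_1^{1-p_1'},\qquad\rho=W^{1/p_1}V^{1/p_1'},\\
\Phi(t)=W(1/t)^{-1/p_0},\qquad\Psi(t)=V(1/t)^{-1/p_1'} .
\end{gather*}
Then $(\Phi,\Psi)$ is an admissible pair.

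\begin{theorem}\label{thm:first}
For every $\theta\in(0,1)$,
\[
[A_0,\mathring A_1]_\theta=\Big\{f\in[A_0,A_1]_\theta:\int_0^1\|f\|_X^p\,\rho^{-\theta p}w_0\ud x<\infty\Big\}.
\]
If $\theta<\alpha(\Phi,\Psi)$, this space equals $[A_0,A_1]_\theta$. If $\theta>\beta(\Phi,\Psi)$, then $f\mapsto f(0)$ extends to a bounded operator $[A_0,A_1]_\theta\to X$, and the space is its kernel. For all other $\theta$ it is not closed in $[A_0,A_1]_\theta$.
\end{theorem}

\begin{proof}
Let $(t_n)$ be a balanced sequence, and put $x_n=1/t_n$, $W_n=W(x_n)$, $V_n=V(x_n)$ and $\Delta_l=(x_{l+1},x_l)$. Then $W_{n+1}\le W_n/4$, $V_{n+1}\le V_n/4$ and $\kappa_n^{-p}=W_n\rho(x_n)^{-\theta p}$. We write $\|\cdot\|_{i,l}$ for the norm of $L^{p_i}(\Delta_l,w_i;X_i)$. Define
\[
Pf(x)=\frac1{W(x)}\int_0^xfw_0\ud y,\qquad a_n=Pf(x_n),\qquad a_{-1}=0 .
\]

\emph{Step 1. Reduction to Proposition \ref{prop:model}.}
By H\"older's inequality,
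\begin{align*}
\|a_n\|/\Phi_n&\le\sum_{l\ge n}(W_l/W_n)^{1/p_0'}\|f\|_{0,l},&&f\in A_0,\ n\ge0,\\
\Psi_{n-1}\|a_n-a_{n-1}\|&\le\sum_{l\ge n-1}(V_l/V_{n-1})^{1/p_1'}\|f'\|_{1,l},&&f\in A_1,\ n\ge1 .
\end{align*}
Also $\|a_0\|\lesssim\|f\|_{A_1}$. By Young's inequality, $\cC f=(a_n-a_{n-1})_{n\ge0}$ is bounded from $A_i$ to the space $B_i$ of \eqref{eq:B}. For $f\in A_1$ we have $\Sigma\cC f=f(0)$.

Put $y_n=x_{n-1}$ for flat $n$ and $y_n=x_n$ for steep $n$. In both cases $W(y_n)^{1/p_0}\le4/\Phi_n$ and $V(y_n)^{-1/p_1'}\le4\Psi_{n-1}$. Let $\varphi_n=\max\{1-V/V(y_n),0\}$. This function vanishes on $\Delta_l$ unless $x_l\le y_n$. In that case $l\ge n-1$, $W_l\le4^{n-l}W(y_n)$ and $V_l\le4^{n-l}V(y_n)$. Hence
\[
\|\varphi_n\|_{0,l}\le W_l^{1/p_0}\lesssim\frac{4^{(n-l)/p_0}}{\Phi_n},\qquad
\|\varphi_n'\|_{1,l}\le\frac{V_l^{1/p_1}}{V(y_n)}\lesssim4^{(n-l)/p_1}\Psi_{n-1}.
\]
Define $\cE b=\sum_n\varphi_n\otimes b_n$, a locally finite sum on $\R_+$ that vanishes on $[1,\infty)$. Young's inequality shows that $\cE:B_0\to A_0$ is bounded, and that $\|(\cE b)'\|_{L^{p_1}(w_1;X_1)}\lesssim\|b\|_{B_1}$. Since $B_1\hookrightarrow\ell^1(X_1)$, the series converges uniformly for $b\in B_1$. So $\cE:B_1\to A_1$ is bounded and $(\cE b)(0)=\Sigma b$.

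Lemma \ref{lem:transfer} and Proposition \ref{prop:model} now give the three assertions on $\theta$, with $\Sigma\cC$ as the extended trace. They also give
\[
[A_0,\mathring A_1]_\theta=\{f\in[A_0,A_1]_\theta:(a_n)\in\ell^p_\kappa(X)\}.
\]
Let $d\nu=\rho^{-\theta p}w_0\ud x$ on $(0,1)$. It remains to show, for $f\in[A_0,A_1]_\theta$, that $(a_n)\in\ell^p_\kappa(X)$ if and only if $f\in L^p(\nu;X)$.

\emph{Step 2. The function $g=f-Pf$ lies in $L^p(\nu;X)$.}
By Hardy's inequality in the variable $W$, the operator $I-P$ is bounded from $A_0$ to $L^{p_0}((0,1),w_0;X_0)$. For $f\in A_1$, integration by parts gives $g(x)=W(x)^{-1}\int_0^xWf'\ud y$. Since $\rho^{p_1}=WV^{p_1-1}$, H\"older's inequality and Fubini's theorem yield
\[
\int_0^1\|g\|^{p_1}\rho^{-p_1}w_0\ud x\le\int_0^1\frac{w_0(x)}{W(x)^{p_1+1}}\int_0^xW^{p_1}\|f'\|^{p_1}w_1\ud y\ud x\le\frac1{p_1}\|f\|_{A_1}^{p_1}.
\]
By \eqref{eq:SW}, $I-P$ is bounded from $[A_0,A_1]_\theta$ to $L^p(\nu;X)$.

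\emph{Step 3. The equivalence.}
By Jensen's inequality and the geometric decay of $\rho(x_n)$,
\[
\sum_n\|a_n\|^p\kappa_n^{-p}\le\sum_n\rho(x_n)^{-\theta p}\int_0^{x_n}\|f\|^pw_0\ud x\lesssim\int_0^1\|f\|^p\ud\nu .
\]
For the converse it suffices, by Step 2, to prove for $n\ge1$ that
\begin{equation}\label{eq:Pf}
\int_{\Delta_{n-1}}\|Pf\|^p\ud\nu\lesssim\|a_{n-1}\|^p\kappa_{n-1}^{-p}+\|a_n\|^p\kappa_n^{-p}+\int_{\Delta_{n-1}}\|g\|^p\ud\nu .
\end{equation}
We use that $(Pf)'=gw_0/W$.

If $n$ is steep, then $V\eqsim V_{n-1}$ on $\Delta_{n-1}$. So $d\nu\eqsim V_{n-1}^{-\theta p/p_1'}W^{-\epsilon}dW$ there, where $\epsilon=\theta p/p_1<1$. In particular $\nu(\Delta_{n-1})\lesssim\kappa_{n-1}^{-p}$. Now \eqref{eq:Pf} follows from $Pf(x)=a_{n-1}-\int_x^{x_{n-1}}g\,dW/W$ and Hardy's inequality
\[
\int_0^\infty\Big(\int_y^\infty G(z)\frac{dz}z\Big)^py^{-\epsilon}\ud y\lesssim\int_0^\infty G(y)^py^{-\epsilon}\ud y,\qquad G\ge0 .
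\]

If $n$ is flat, then $W\eqsim W_n$ on $\Delta_{n-1}$. We write $Pf(x)=a_n+\int_{x_n}^xg\,dW/W$. Since $\rho$ is increasing, H\"older's inequality gives
\[
\rho(x)^{-\theta}\|Pf(x)\|\lesssim\rho(x_n)^{-\theta}\|a_n\|+W_n^{-1/p}\Big(\int_{\Delta_{n-1}}\|g\|^p\ud\nu\Big)^{1/p},\qquad x\in\Delta_{n-1}.
\]
Raising this to the power $p$ and integrating against $w_0$ over $\Delta_{n-1}$ gives \eqref{eq:Pf}, because $w_0(\Delta_{n-1})\lesssim W_n$.
\end{proof}

\end{document}
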